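\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Definability in universal models via retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's logical completeness theorem for universal models of geometric theories, which works directly from the universal property and needs neither the syntactic category nor any other construction of the classifying topos.
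\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the logical completeness of universal models, Theorem 2.4 \cite{UM}: in a universal model of a geometric theory, every subobject of a finite product of sorts is defined by a geometric formula, and every arrow between such subobjects is defined by a provably functional one.

The proof in \cite{UM} is brief on the page because it starts from the syntactic construction of the classifying topos (sections D1.4 and D3.1 \cite{El}). Written out, it runs as follows. Provably functional formulae are shown, by formal derivations, to form an essentially small geometric category, and the subobjects in this category are determined. Its geometric topology is shown to be subcanonical, and the closed sieves to be principal. Models are identified with geometric functors, and these with geometric morphisms. Finally, the result is transported to the given model. The recent internal definability principle for coherent theories in \cite{SY} also rests on the Yoneda embedding of a syntactic category. One could start instead from a smaller presentation of the classifying topos, such as that of \cite{Ti}, but one would still have to prove first that the topos so presented classifies the theory.

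In the second section we avoid this task altogether. We observe that any structure in a topos descends along a surjection to a structure which has only definable subobjects. If the structure is a universal model then the surjection has a retraction, and the first half of the theorem follows. No formal derivation occurs in the argument, and no topos is shown to classify anything. The two theorems that we quote, on extending left exact functors and on factorizing geometric morphisms, do not involve logic.

The ingredients of this argument are known. Presheaves on finite presentations, and their subtoposes, are the setting of \cite{Ti} and \cite{Coq}. The closest earlier work is \cite{LT}, where the surjection-inclusion factorization is given a logical meaning by way of syntactic sites; see also \cite{Wr} for its relation to conservativity and definability in groupoids of models. Splitting a map by a universal property is the usual way of reasoning about free objects, as in Freyd's gluing argument \cite{LS}. What we contribute is their combination into a direct proof.

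In the third section we treat arrows. Here the statement refers to provability, so the completeness theorem for geometric logic is needed. As this is often deduced from the syntactic site, we include a short independent proof, by forcing over a poset. It is an adaptation of the classical method of consistency properties and Boolean-valued models (\cite{Ma}, \cite{MR}); related arguments are in \cite{BS}, \cite{Coq} and, for countable theories, \cite{dB}.

In the fourth section we recover the definability theorem for theories of presheaf type, and in the last one we show by examples that both halves of the universal property are needed.

\section{Definability of subobjects}

All toposes are Grothendieck toposes, and $\Sigma$ is an arbitrary many-sorted signature. Given a $\Sigma$-structure $M$ and a context $\vec{x}=(x_1^{A_1},\ldots,x_n^{A_n})$, we write $M^{\vec{x}}$ for $MA_1\times\cdots\times MA_n$. A subobject of $M^{\vec{x}}$ is \emph{definable} if it is $\den{\vec{x}.\phi}_M$ for a geometric formula $\phi$. A \emph{Horn formula} is a finite conjunction of atomic formulae. Recall that left exact functors carry $\Sigma$-structures to $\Sigma$-structures, and that inverse image functors also preserve images and unions, hence the interpretations of all geometric formulae (section D1.2 \cite{El}).

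\begin{definition}\label{univ}
A model $U$ of a geometric theory $\T$ in a topos $\cE$ is \emph{universal} if every $\T$-model in a topos $\cF$ is isomorphic to $f^{*}U$ for some geometric morphism $f:\cF\to\cE$, and this condition determines $f$ up to isomorphism.
\end{definition}

Our aim is the following result.

\begin{theorem}[Caramello \cite{UM}]\label{main}
Let $U$ be a universal model, in a topos $\cE$, of a geometric theory $\T$ over $\Sigma$.
\begin{enumerate}
\item[(i)] For every context $\vec{x}$, every subobject of $U^{\vec{x}}$ is definable.
\item[(ii)] Let $\phi(\vec{x})$ and $\psi(\vec{y})$ be geometric formulae, their contexts being taken disjoint. The graph of any arrow $f:\den{\vec{x}.\phi}_U\to\den{\vec{y}.\psi}_U$ of $\cE$ is $\den{\vec{x},\vec{y}.\theta}_U$ for a geometric formula $\theta$ such that $\T$ proves
\[
\phi\vdash_{\vec{x}}(\exists\vec{y})\theta,\qquad
\theta\vdash_{\vec{x},\vec{y}}\phi\wedge\psi,\qquad
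\theta\wedge\theta[\vec{y}\,'/\vec{y}]\vdash_{\vec{x},\vec{y},\vec{y}\,'}\vec{y}=\vec{y}\,'.
\]
\end{enumerate}
\end{theorem}

We shall use two standard facts. In both, $\cC$ is a small category, $Y:\cC\to[\cC\op,\Set]$ is its Yoneda embedding, and $\cE$ is a topos.

\begin{enumerate}
\item[(A)] If $\cC$ has finite limits and $I:\cC\to\cE$ preserves them, there is a geometric morphism $g:\cE\to[\cC\op,\Set]$ with $g^{*}Y\cong I$ (sections VII.7 and VII.9 \cite{MM}).
\item[(B)] Any geometric morphism $g:\cE\to[\cC\op,\Set]$ factors, up to isomorphism, as a surjection $e:\cE\to\cF$ followed by the inclusion $i:\cF\to[\cC\op,\Set]$ of a topos of sheaves. Here $e^{*}$ reflects the order on subobjects, and the counit $i^{*}i_{*}\to 1$ is invertible (section VII.4 \cite{MM}).
\end{enumerate}

In (B), every subobject $S$ of an object $i^{*}X$ is $i^{*}R$ for some subobject $R$ of $X$: take for $R$ the pullback of $i_{*}S$ along the unit $X\to i_{*}i^{*}X$.

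\begin{lemma}\label{descent}
For any $\Sigma$-structure $M$ in a topos $\cE$ there are a surjection $e:\cE\to\cF$ and a $\Sigma$-structure $N$ in $\cF$ such that $e^{*}N\cong M$ and all the subobjects of all the objects $N^{\vec{x}}$ are definable.
\end{lemma}

\begin{proof}
Let $\cC$ be the following small category. Its objects are the Horn formulae-in-context $\{\vec{x}.\alpha\}$, up to renaming of variables. An arrow $\{\vec{y}.\beta\}\to\{\vec{x}.\alpha\}$ is an arrow $\den{\vec{y}.\beta}_M\to\den{\vec{x}.\alpha}_M$ of $\cE$ which is the restriction of the interpretation $M^{\vec{y}}\to M^{\vec{x}}$ of some string of terms $\vec{t}(\vec{y})$. Such arrows are closed under composition, by substitution of terms, and we have a faithful functor $I:\cC\to\cE$ sending $\{\vec{x}.\alpha\}$ to $\den{\vec{x}.\alpha}_M$.

The category $\cC$ has finite limits and $I$ preserves them. Indeed, the terminal object, the product of $\{\vec{x}.\alpha\}$ and $\{\vec{y}.\beta\}$, and the equalizer of parallel arrows $\vec{t},\vec{u}$ with domain $\{\vec{y}.\beta\}$ are
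\[
\{[\,].\top\},\qquad \{\vec{x},\vec{y}.\,\alpha\wedge\beta\},\qquad \{\vec{y}.\,\beta\wedge\vec{t}=\vec{u}\}:
\]
their interpretations are the corresponding limits in $\cE$, and the arrow induced by a cone given by terms is again given by terms. The objects $\{x^{A}.\top\}$, the terms $f(\vec{x})$ for function symbols $f$, and the inclusions $\{\vec{x}.Q(\vec{x})\}\mono\{\vec{x}.\top\}$ for relation symbols $Q$ form a $\Sigma$-structure $G$ in $\cC$, with $G^{\vec{x}}=\{\vec{x}.\top\}$ and $IG=M$.

Take $g$ as in (A), factor it as $i\circ e$ by (B), and put $N=i^{*}YG$. We identify $e^{*}i^{*}Y$ with $I$ along the natural isomorphism between them, so that $e^{*}N=M$.

Let $S$ be a subobject of $N^{\vec{x}}=i^{*}Y\{\vec{x}.\top\}$. Then $S=i^{*}R$ for a sieve $R$ on $\{\vec{x}.\top\}$. Put
\[
\phi(\vec{x})\;=\;\bigvee(\exists\vec{y})\bigl(\beta\wedge\vec{x}=\vec{t}\,\bigr),
\]
where the disjunction is over all $(\vec{y},\beta,\vec{t}\,)$, with $\vec{y}$ disjoint from $\vec{x}$, which give an arrow $h:\{\vec{y}.\beta\}\to\{\vec{x}.\top\}$ in $R$. Each disjunct defines in $M$ the image of the corresponding arrow $Ih$. Since $R$ is the union of the images of the arrows $Yh$ for $h\in R$, we obtain
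\[
e^{*}S\;=\;e^{*}i^{*}R\;=\;\bigcup_{h\in R}\mathrm{im}(Ih)\;=\;\den{\vec{x}.\phi}_M\;=\;e^{*}\den{\vec{x}.\phi}_N .
\]
As $e$ is a surjection, $S=\den{\vec{x}.\phi}_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply the lemma to $M=U$. The functor $e^{*}$ preserves the interpretations of geometric formulae and reflects inclusions between them, so $N$ is a $\T$-model. Hence there is $r:\cF\to\cE$ with $r^{*}U\cong N$. Then $e^{*}r^{*}U\cong U$, and the uniqueness in Definition \ref{univ} gives $e^{*}r^{*}\cong 1_{\cE}$.

Let $S$ be a subobject of $U^{\vec{x}}$. Since $r^{*}U\cong N$, the subobject $r^{*}S$ of $(r^{*}U)^{\vec{x}}$ is definable, say
\[
r^{*}S=\den{\vec{x}.\phi}_{r^{*}U}=r^{*}\den{\vec{x}.\phi}_U .
\]
Applying $e^{*}$ and the natural isomorphism $e^{*}r^{*}\cong 1_{\cE}$, we get $S=\den{\vec{x}.\phi}_U$.
\end{proof}

\begin{remark}
The same retraction yields Proposition 2.6 \cite{UM}. Any object $X$ of $\cE$ is isomorphic to $g^{*}(i_{*}r^{*}X)$, and any presheaf is a colimit of representables. So the objects $\den{\vec{x}.\alpha}_U$, with $\alpha$ a Horn formula, form a separating set for $\cE$.
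\end{remark}

\section{Conservativity and definability of arrows}

Provability refers to the system of geometric logic in section D1.3 \cite{El}, which is sound for structures in toposes. We need two further standard facts.

\begin{enumerate}
\item[(C)] Every geometric formula is provably equivalent, in the empty theory, to a \emph{normal form} $\bigvee_{j}(\exists\vec{w}_j)\beta_j$ in which each $\beta_j$ is a Horn formula (Lemma D1.3.8 \cite{El}).
\item[(D)] Let $P$ be a poset and $a$ the associated sheaf functor from $[P,\Set]$ to its subtopos of double-negation sheaves. For subfunctors $X,X'$ of a functor $P\to\Set$, we have $aX\leq aX'$ if and only if $X\leq\neg\neg X'$, that is, if and only if every element of every $X(p)$ is carried into $X'(q)$ for some $q\geq p$ (sections V.3 and VI.1 \cite{MM}).
\end{enumerate}

\begin{proposition}\label{compl}
A geometric sequent which holds in all the models of a geometric theory $\T$ in toposes is provable in $\T$.
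\end{proposition}

\begin{proof}
By (C), any geometric sequent is interderivable with a family of sequents with Horn antecedents. So it suffices to take a sequent $\phi\vdash_{\vec{x}}\psi$ not provable in $\T$, with $\phi$ a Horn formula, and to find a $\T$-model in which it fails.

Consider pairs $p=(V,\Delta)$, where $V$ is a finite set of variables including $\vec{x}$, and $\Delta$ is a finite set of atomic formulae in these variables including the conjuncts of $\phi$. Write $p\vdash\chi$ if $\T$ proves $\bigwedge\Delta\vdash_{V}\chi$. Let $P$ be the set of those $p$ such that $p\nvdash\psi$, ordered by inclusion in both components. The pair $p_0$ given by $\vec{x}$ and $\phi$ belongs to $P$.

For $p\in P$, let $M_p$ be the structure of terms in the variables $V$, in which $t$ and $u$ are identified if $p\vdash t=u$, and a relation $Q$ holds of $\vec{t}$ if $p\vdash Q(\vec{t}\,)$. This is well defined by the rules for equality, and for any Horn formula $\beta$ we have $M_p\vDash\beta(\vec{t}\,)$ if and only if $p\vdash\beta(\vec{t}\,)$. We claim that, for any geometric formula $\chi(\vec{z})$ and terms $\vec{t}$ in the variables $V$,
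\begin{enumerate}
\item[(1)] if $M_p\vDash\chi(\vec{t}\,)$ then $p\vdash\chi(\vec{t}\,)$;
\item[(2)] if $p\vdash\chi(\vec{t}\,)$ then $M_q\vDash\chi(\vec{t}\,)$ for some $q\geq p$ in $P$.
\end{enumerate}
We may suppose that $\chi$ is a normal form $\bigvee_j(\exists\vec{w}_j)\beta_j(\vec{z},\vec{w}_j)$, with each $\vec{w}_j$ disjoint from $V$. In (1), we have $M_p\vDash\beta_j(\vec{t},\vec{u})$ for some $j$ and some terms $\vec{u}$; hence $p\vdash\beta_j(\vec{t},\vec{u})$, and so $p\vdash\chi(\vec{t}\,)$. For (2), let $q_j$ be obtained by adding to $p$ the variables $\vec{w}_j$ and the conjuncts of $\beta_j(\vec{t},\vec{w}_j)$. If $q_j\vdash\psi$ for every $j$, then the rules for $\exists$ and $\bigvee$, with the Frobenius and distributive axioms, give $\bigwedge\Delta\wedge\chi(\vec{t}\,)\vdash_V\psi$; thus $p\vdash\psi$, contrary to $p\in P$. So some $q_j$ lies in $P$, and we take it as $q$.

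The $M_p$, with the homomorphisms $M_p\to M_q$ for $p\leq q$ which send each term to itself, form a $\Sigma$-structure $M$ in $[P,\Set]$. Geometric formulae are interpreted pointwise in $M$, and $a$ preserves their interpretations. Therefore, by (D), a sequent $\chi\vdash_{\vec{z}}\chi'$ holds in $aM$ if and only if
\[
\text{whenever } M_p\vDash\chi(\vec{t}\,),\text{ there is } q\geq p \text{ in } P \text{ with } M_q\vDash\chi'(\vec{t}\,).
\]
Every axiom of $\T$ passes this test: apply (1), then the axiom, then (2). The sequent $\phi\vdash_{\vec{x}}\psi$ does not, since $M_{p_0}\vDash\phi(\vec{x})$ while, by (1), no $M_q$ satisfies $\psi(\vec{x})$. Thus $aM$ is the required model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The graph of $f$ is a subobject of $U^{\vec{x}}\times U^{\vec{y}}$, so by part (i) it is defined by a geometric formula $\theta$. The three sequents hold in $U$, for they say that this graph is total on $\den{\vec{x}.\phi}_U$, contained in $\den{\vec{x}.\phi}_U\times\den{\vec{y}.\psi}_U$, and single-valued. Every $\T$-model in a topos is isomorphic to an inverse image of $U$, and so satisfies them too. By Proposition \ref{compl}, they are provable in $\T$.
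\end{proof}

\begin{remark}
Some form of completeness has to enter any proof of part (ii). Indeed, if $\phi$ and $\psi$ are sentences with $\den{\phi}_U\leq\den{\psi}_U$, then part (ii), applied to the inclusion, shows that $\T$ proves $\phi\vdash\psi$.
\end{remark}

\begin{remark}
The syntactic construction also proves that universal models exist. This is not part of Theorem \ref{main}, and we have not reproved it. Note also that Proposition \ref{compl} was proved by contraposition, so it relies on the usual classical metatheory.
\end{remark}

\section{Application to theories of presheaf type}

A geometric theory is \emph{of presheaf type} if it is classified by a topos $[\cK,\Set]$ with $\cK$ small. We recall from section C4.2 \cite{El} and section VII.5 \cite{MM} that the category of points of $[\cK,\Set]$ is equivalent to the category of flat functors $\cK\op\to\Set$, with evaluation at $k$ corresponding to $\cK(-,k)$, and that the finitely presentable objects of this category are exactly the retracts of the representables. With this we can deduce Corollary 3.2 \cite{UM}.

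\begin{corollary}
Let $\T$ be of presheaf type and $\vec{x}$ a context. Suppose that subsets $R_M\subseteq M^{\vec{x}}$, one for each finitely presentable $\T$-model $M$ in $\Set$, are preserved by all homomorphisms between such models. Then a single geometric formula $\phi(\vec{x})$ satisfies $R_M=\den{\vec{x}.\phi}_M$ for all these $M$.
\end{corollary}

\begin{proof}
Let $U$ be the universal model in the classifying topos $[\cK,\Set]$, and $U_k$ its value at $k\in\cK$. Since $f\mapsto f^{*}U$ is an equivalence from points to $\T$-models in $\Set$, the finitely presentable models are the retracts of the $U_k$. The sets $R_{U_k}$ form a subfunctor of $U^{\vec{x}}$, so Theorem \ref{main}(i) provides $\phi$ with $R_{U_k}=\den{\vec{x}.\phi}_{U_k}$ for all $k$.

Now let $s:M\to U_k$ be a homomorphism with a left inverse. Both $R$ and $\phi$ are preserved by $s$ and by its left inverse. Hence, for $\vec{m}\in M^{\vec{x}}$,
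\[
\vec{m}\in R_M\iff s(\vec{m})\in R_{U_k}\iff U_k\vDash\phi(s(\vec{m}))\iff M\vDash\phi(\vec{m}).\qedhere
\]
\end{proof}

\section{Examples}

The proof of Theorem \ref{main}(i) appeals once to the existence and once to the uniqueness in Definition \ref{univ}. Neither suffices alone, as one sees in the topos $\cE=\Set\times\Set$.

\medskip
(i) Let $\T$ be the empty theory over the empty signature, and $U$ its only model in $\cE$. Every topos admits a geometric morphism to $\cE$, so every $\T$-model is an inverse image of $U$. But each geometric sentence is equivalent to $\bot$ or to $\top$, so the subterminal object $(1,0)$ is not definable.

\medskip
(ii) Let $\T$ be the empty theory over a single propositional symbol $Q$, and let $U$ interpret $Q$ as $(1,0)$. A geometric morphism $f:\cF\to\cE$ is determined up to isomorphism by the complemented subterminal object $f^{*}(1,0)$, that is, by $f^{*}U$. But each geometric sentence is equivalent to $\bot$, $Q$ or $\top$, so $(0,1)$ is not definable.

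\end{document}
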